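\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\doc}{\operatorname{doc}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\first}{\mathsf{first}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\light}{\mathsf{light}}
\newcommand{\pat}{\mathsf{pat}}
\newcommand{\Id}{\mathrm{Id}}

\title{Enumeration over SLP-compressed documents\\ without unambiguity}
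\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to enumerate the outputs of an annotated automaton $\cA$ over a document given by a straight-line program $S$. Mu\~noz and Riveros obtained output-linear delay, after preprocessing linear in $|S|$ and cubic in $|\cA|$, provided that $\cA$ is unambiguous. We remove this hypothesis without determinizing. For every annotated automaton, after preprocessing in time $|S|\times|\cA|^{\cO(1)}$, we produce each output $w$ with delay $\cO(|w|+\log^4|\cA|)$. With randomized preprocessing the delay drops to $\cO(|w|+\log|\cA|)$, and it is output-linear as soon as machine words have $\Omega(\log^2|\cA|)$ bits. Earlier algorithms for nondeterministic automata needed exponential preprocessing or a delay polynomial in $|\cA|$, even on uncompressed documents. As a consequence, the models of a DNF formula can be enumerated with delay polynomial in the number of variables alone, which refutes a conjecture of Capelli and Strozecki. Lastly, we show that output-linear delay for all word sizes is equivalent to a linear-time algorithm for thin Boolean matrix products, whose existence we leave open.
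\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{enumeration algorithm} preprocesses its input and then delivers the answers one at a time, without repetitions. The best that one can ask of the second phase is \emph{output-linear delay}, meaning that the wait for each answer is proportional to its length. For queries over documents, this guarantee has been studied mostly through document spanners~\cite{FKRV15}, and it was obtained for deterministic spanner automata in~\cite{FRUVV20}.

Schmid and Schweikardt~\cite{SS21} moved the problem to documents compressed by a straight-line program (SLP), and achieved a delay logarithmic in the length of the document. Mu\~noz and Riveros~\cite{MR25} then reached output-linear delay after preprocessing in time $\cO(|\cA|+|S|\times|Q|^3)$, for an SLP $S$ and an \emph{unambiguous} annotated automaton $\cA$ with state set $Q$. Later work treats compressed forests~\cite{LS26}, ranked enumeration~\cite{Loh26}, and direct access~\cite{Mun26}.

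Unambiguity is a real restriction. Unions and projections of queries destroy it, and restoring it can cost an exponential number of states. On \emph{uncompressed} documents, Amarilli, Bourhis, Mengel and Niewerth~\cite{ABMN21} avoid this blow-up, at the price of a delay polynomial in $|\cA|$. Such a price has been thought necessary. The models of a DNF formula are the outputs of a very simple nondeterministic automaton, and Capelli and Strozecki~\cite{CS21} conjectured that they cannot be enumerated with a delay polynomial in the length of a model.

In this paper, we show that nondeterminism has almost no effect on the delay.
\begin{enumerate}
\item We evaluate \emph{every} annotated automaton over an SLP with preprocessing time $|S|\times|\cA|^{\cO(1)}$ and worst-case delay $\cO(|w|+\log^4|\cA|)$ for each output $w$. With randomized preprocessing, the delay is $\cO(|w|+\lceil(\log^2|\cA|)/b\rceil)$ on a machine with $b$-bit words (Theorem~\ref{thm:main}). This is always $\cO(|w|+\log|\cA|)$, and it is output-linear when $\log^2|\cA|=\cO(\log|\doc(S)|)$.
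\item We derive the same bounds for nondeterministic extended variable-set automata (Corollary~\ref{cor:eva}). We also enumerate the words of a given length accepted by an NFA, and the models of a DNF formula, with a delay that depends only on the length of an answer (Corollaries~\ref{cor:nfa} and~\ref{cor:dnf}). This refutes the DNF Enumeration Conjecture of~\cite{CS21}.
\item We do not obtain output-linear delay for every word size. We prove that it is achievable if, and only if, thin Boolean matrix products can be listed in linear time (Theorem~\ref{thm:equiv}).
\end{enumerate}
The exponent of $|\cA|$ in our preprocessing time is several hundred, and we have not optimized it. For unambiguous automata, the algorithm of~\cite{MR25} remains the better one.

The main technical step is a partition of the outputs into large \emph{blocks}. The outputs of a block agree outside one occurrence of a symbol of the SLP. Inside that occurrence, they range over a union of a few precomputed sets. Finding the next block takes time polynomial in $|\cA|$, which the size of the block pays for. The sets in a union may overlap heavily, so we remove the duplicates of many blocks at once with a thin matrix product. A precomputed reserve of long outputs turns the resulting amortized bound into a worst-case one.

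\paragraph{Related techniques} Closest in technique is the recent work of Bringmann, Fischer and Wang~\cite{BFW26}, who combine rectangular and output-sensitive matrix multiplication to enumerate tree patterns with projections in a graph. Section~\ref{sec:unions} relies on the same combination. Applying sparse recovery to matrix products goes back to Iwen and Spencer~\cite{IS09}; see also~\cite{ABFK24}. Our thin product is Coppersmith's use~\cite{Cop82} of an identity of Sch\"onhage~\cite{Sch81}, in the form given by Alman and Vassilevska Williams~\cite{AV26}. Section~\ref{sec:circuits} combines the jumps of~\cite{ABMN19} with the shifts of~\cite{MR25} and the labeled paths of~\cite{LS26}. Buffering outputs to regularize a delay is standard~\cite{CS23}.

\paragraph{Organization of the paper} Section~\ref{sec:setting} states the main result. Sections~\ref{sec:circuits} and~\ref{sec:unions} present the two data structures that we need, and Section~\ref{sec:eval} gives the evaluation algorithm. Section~\ref{sec:apps} contains the applications, Section~\ref{sec:gap} the equivalence with Boolean products, and Section~\ref{sec:future} some open problems.

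\section{Setting and main problem}\label{sec:setting}

In this section, we recall the model of~\cite{MR25} and state our main theorem.

\paragraph{SLP-compression} A \emph{document} is a string over a finite alphabet $\Sigma$. An \emph{SLP} $S$ is an acyclic context-free grammar in which every non-terminal has exactly one rule, with a non-empty right-hand side. Each symbol $X$, terminal or not, derives a single document $\doc(X)$. We put $\doc(S)=\doc(S_0)$ for the start symbol $S_0$. The size $|S|$ is the total length of the right-hand sides.

\paragraph{Annotated automata} An \emph{annotated automaton} (AnnA) is a tuple $\cA=(Q,\Sigma,\Omega,\Delta,I,F)$ with states $Q$, output alphabet $\Omega$, initial states $I$ and final states $F$. The set $\Delta$ contains \emph{read transitions} $(p,a,q)$ and \emph{read-annotate transitions} $(p,(a,o),q)$, where $p,q\in Q$, $a\in\Sigma$ and $o\in\Omega$. We put $|\cA|=|Q|+|\Delta|$ and assume $|\cA|\geq2$.

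A run over $a_1\ldots a_k$ is a path of $k$ transitions, the $i$-th of which reads $a_i$. Its \emph{annotation} lists, by increasing $i$, the pairs $(o,i)$ such that the $i$-th transition is labeled $(a_i,o)$. The length $|w|$ of an annotation $w$ is its number of pairs. The set $\sem{\cA}(d)$ of \emph{outputs} over $d$ consists of the annotations of the runs over $d$ that lead from $I$ to $F$. The automaton is \emph{unambiguous} if each output comes from exactly one such run.

\begin{exa}\label{exa:bmm}
Take Boolean matrices $X$ and $Y$ of dimensions $r\times k$ and $k\times r$. Write the rows $X_i$ over the letters $\{0,\mathsf{x}\}$ and the columns $Y_j$ over $\{0,\mathsf{y}\}$, where $\mathsf{x}$ and $\mathsf{y}$ stand for $1$. Let
\[
d=\#X_1\#\cdots\#X_r\#Y_1\#\cdots\#Y_r\#.
\]
Consider an AnnA that annotates some $\#$, chooses an $\mathsf{x}$ before the next $\#$, chooses a later $\mathsf{y}$ whose distance from that $\mathsf{x}$ is a multiple of $k+1$, and annotates the $\#$ that follows. A cycle of $k+1$ states checks the distance, so the automaton has size $\cO(k)$. Its outputs over $d$ correspond to the non-zero entries of the Boolean product $XY$. A single output can come from as many as $k$ runs.
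\end{exa}

\paragraph{Main result} We consider the following problem, with no restriction on the automaton.
\begin{center}
\framebox{\begin{tabular}{rl}
\textbf{Problem:} & \textsc{SLPEnum}\\
\textbf{Input:} & An AnnA $\cA$ and an SLP $S$\\
\textbf{Output:} & Enumerate $\sem{\cA}(\doc(S))$ without repetitions
\end{tabular}}
\end{center}
We use a word RAM with the usual arithmetic and bitwise operations. Its word size $b$ satisfies $b\geq\log(|\cA|+|S|+|\doc(S)|)$, so that positions in the document fit in a word, as in~\cite{MR25}. Integers and addresses of $\cO(b)$ bits are handled in constant time. Logarithms are in base two. An algorithm has \emph{delay} $f(w)$ if it prints each output $w$ within $f(w)$ steps of the previous one, or of the end of the preprocessing. The delay is \emph{output-linear} if it is $\cO(|w|+1)$. All hidden constants are independent of $\cA$ and $S$.

\begin{thm}\label{thm:main}
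The problem \textsc{SLPEnum} can be solved for all AnnAs with preprocessing time $|S|\times|\cA|^{\cO(1)}$, in either of the following ways.
\begin{enumerate}
\item Deterministically, with delay $\cO(|w|+\log^4|\cA|)$.
\item With randomized preprocessing and delay $\cO(|w|+\lceil(\log^2|\cA|)/b\rceil)$. The enumeration is always correct. With probability at least $1-2^{-|\cA|}$, the delay bound holds for all outputs simultaneously.
\end{enumerate}
In both cases, the space is polynomial in $|\cA|$, $|S|$ and the length of a longest output.
\end{thm}

Sections~\ref{sec:circuits}--\ref{sec:eval} prove this theorem. Throughout them, $n$ is the least power of two with $n\geq|\cA|$. We identify a Boolean $Q\times Q$ matrix with the set of its non-zero positions, and we say that two such matrices \emph{meet} if they intersect. Products of these matrices are Boolean.

\section{Matrix circuits}\label{sec:circuits}

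In this section, we present the data structure that will generate the blocks. It resembles the Shift-ECS of~\cite{MR25}, but the objects that it stores carry matrices. We enumerate only those objects whose matrix meets a given one.

\paragraph{The structure} A \emph{matrix circuit} $\cD$ is a directed acyclic graph with $|\cD|$ nodes of three kinds.
\begin{itemize}
\item A \emph{bottom node} $v$ has no children and carries a Boolean $Q\times Q$ matrix $M_v$.
\item A \emph{product node} has a left and a right child.
\item A \emph{union node} has at most two outgoing edges, which are ordered. Each has a \emph{label} $(P,s,P')$ made of two Boolean $Q\times Q$ matrices and an integer shift $s$.
\end{itemize}
A path that uses only edges of union nodes also has a label. The empty path has label $(\Id,0,\Id)$, and $(P_1,s_1,P_1')$ followed by $(P_2,s_2,P_2')$ gives $(P_1P_2,s_1+s_2,P_2'P_1')$. We assume that these shifts fit in a word. The \emph{summary} of such a path consists of its last node, its label and its length. The path is a \emph{descent} if it ends in a bottom or product node.

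A \emph{derivation} $\tau$ of a node $v$ consists of a descent $\pi$ from $v$ and, if $\pi$ ends in a product node, derivations $\tau_1$ and $\tau_2$ of its two children. Let $\pi$ have label $(P,s,P')$ and last node $t$. The matrix of $\tau$ is
\[
\mu(\tau)=PM_tP'\ \text{ if $t$ is a bottom node},\qquad
\mu(\tau)=P\mu(\tau_1)\mu(\tau_2)P'\ \text{ otherwise}.
\]
We store $\tau$ as a binary tree of summaries, and write $|\tau|$ for its number of leaves.

For every node $v$, let $M_v$ be the union of the matrices of its derivations. By distributivity, these matrices can be computed bottom-up. We call $(v,G)$ \emph{live} if $M_v$ meets $G$. For a path $\pi$ with label $(P,s,P')$, put $G\pi=P^\top GP'^{\top}$. Then $PMP'$ meets $G$ if, and only if, $M$ meets $G\pi$.

\paragraph{The enumeration algorithm} Let $\Pi(v,G)$ be the set of descents $\pi$ from $v$ whose last node $t$ makes $(t,G\pi)$ live. This set is non-empty exactly when $(v,G)$ is live, and
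\begin{equation}\label{eq:pi}
\Pi(v,G)=\bigcup_{e\in G\cap M_v}\Pi(v,\{e\}).
\end{equation}

\begin{lem}\label{lem:descents}
After preprocessing in time $\cO(n^8|\cD|)$, the following holds for every live $(v,G)$. The summaries of the descents in $\Pi(v,G)$ can be enumerated, one per descent, with delay $\cO(n^4)$ and space $\cO(n^2|\cD|)$.
\end{lem}

\begin{proof}
Order the descents from a node lexicographically. Let $\first(v,G)$ be the least element of $\Pi(v,G)$, and let $\lcp(v,G)$ be the longest common prefix of all its elements. For each node $v$ and all $e,e'\in M_v$, we store the summaries of $\first(v,\{e\})$ and $\lcp(v,\{e,e'\})$. We also store the rank of $\first(v,\{e\})$ among the paths of this form, giving equal paths equal ranks.

These tables yield the summaries of $\first(v,G)$ and $\lcp(v,G)$ in time $\cO(n^4)$. By~\eqref{eq:pi}, the former is the path of least rank over $e\in G\cap M_v$. The latter is the shortest of the paths $\lcp(v,\{e,e'\})$ with $e,e'\in G\cap M_v$. Indeed, it is a prefix of each of them. It is also the longest common prefix of some two descents in $\Pi(v,G)$, possibly equal, and by~\eqref{eq:pi} these lie in a common set $\Pi(v,\{e,e'\})$.

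We fill the tables bottom-up. At a bottom or product node, all the paths are empty. At a union node $v$, call the edge $\eta_i$ to the child $v_i$ \emph{usable} for $G$ if $(v_i,G\eta_i)$ is live. Then $\first(v,G)$ is the first usable edge $\eta_i$ followed by $\first(v_i,G\eta_i)$. Ranks are obtained by sorting on $i$ and then on the rank at $v_i$. The path $\lcp(v,G)$ is empty if two edges are usable. Otherwise it is the usable edge $\eta_i$ followed by $\lcp(v_i,G\eta_i)$. Each node requires $\cO(n^4)$ entries, and each entry takes time $\cO(n^4)$.

To enumerate, call a path $\pi$ from $v$ \emph{open} if at least two descents of $\Pi(v,G)$ extend it. If some descent of $\Pi(v,G)$ extends $\pi$, and $\pi$ ends in $t$, then $\pi$ is open exactly when $\lcp(t,G\pi)$ ends in a union node. We keep a stack of summaries of open paths, none a prefix of another. The invariant is that the descents still to be produced are the extensions of these paths in $\Pi(v,G)$, except for the least extension of each.

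We start by producing $\first(v,G)$ and pushing the empty path if it is open. In each later step, we pop a path $\pi$ ending in $t$, and extend it by $\lcp(t,G\pi)$ to a path $\rho$. This path ends in a union node with two usable edges $\eta_1,\eta_2$. We produce the least extension of $\rho\eta_2$, and push those among $\rho\eta_1$ and $\rho\eta_2$ that are open. The least extension of $\pi$ is that of $\rho\eta_1$, so the invariant is preserved. A step takes time $\cO(n^4)$. The stack is that of a depth-first search in a binary tree of height at most $|\cD|$, which gives the space bound.
\end{proof}

\begin{prop}\label{prop:circuit}
After preprocessing in time $\cO(n^8|\cD|)$, for every live $(v,G)$, one can enumerate the derivations of $v$ whose matrix meets $G$, each exactly once. Reaching the first derivation $\tau$ takes time $\cO(n^4|\tau|)$, as does detecting that $\tau$ is the last. Moving from $\tau$ to the next derivation $\tau'$ takes time $\cO(n^4(|\tau|+|\tau'|))$ and space $\cO(n^2|\cD|(|\tau|+|\tau'|))$.
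\end{prop}

\begin{proof}
We use three nested loops. The outer loop runs over $\pi\in\Pi(v,G)$ by Lemma~\ref{lem:descents}. If $\pi$ ends in a bottom node, it is already a derivation. Otherwise, let $t_1,t_2$ be the children of its last node. The middle loop recursively runs over the derivations $\tau_1$ of $t_1$ whose matrix meets $(G\pi)M_{t_2}^\top$. These are exactly the derivations that some $\tau_2$ completes to a solution. The inner loop runs over the derivations $\tau_2$ of $t_2$ whose matrix meets $\mu(\tau_1)^\top(G\pi)$. Thus every solution appears once, and every recursive call is made on a live pair.

The state of the loops is the tree of the current derivation. At each tree node we keep one iterator from Lemma~\ref{lem:descents}, its constraint, and the matrix of the subtree. To advance a tree node, we try to advance its right subtree, then its left subtree, and then its own iterator. We stop at the first success and initialize the loops nested inside it. Each node of the old tree is advanced at most once, and each node of the new tree is initialized at most once. Each of these operations takes time $\cO(n^4)$.
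\end{proof}

\section{Union queries}\label{sec:unions}

This section shows how to remove the duplicates inside the blocks. Fix an integer constant $\beta\geq4$, and put
\[
B=n^\beta,\qquad U=4n^4B^2.
\]

\paragraph{The problem} A \emph{family} consists of sets $K(e)\subseteq\{0,\ldots,U-1\}$, one for each $e\in Q\times Q$, each of which is empty or has at least $B$ elements. A \emph{query} is a set $G\subseteq Q\times Q$ whose \emph{answer} $K(G)=\bigcup_{e\in G}K(e)$ is non-empty. A \emph{union structure with overhead $\kappa$} is a data structure, built from the family in time $n^{\cO(1)}$, that answers any list of queries in time
\[
\cO(\kappa Z+T).
\]
Here $Z$ is the total size of the answers, and $T=n^{\cO(1)}$ does not depend on the list.

\begin{prop}\label{prop:unions}
Let $\beta=120$. For every family:
\begin{enumerate}
\item one can deterministically build a union structure with overhead $\log^4n$;
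\item one can randomly build a structure that always answers correctly and that, with probability at least $1-2^{-n^5}$, is a union structure with overhead $\lceil(\log^2n)/b\rceil$;
\item if $b\geq n^4$, and a table giving the lowest set bit of every $n^4$-bit word is available, one can deterministically build a union structure with overhead $1$.
\end{enumerate}
\end{prop}

\paragraph{Thin products} The following lemma uses the identity and the indexing of~\cite{AV26}. We include a proof because we need the exact cost per entry.

\begin{lem}\label{lem:thin}
An $r\times n^2$ matrix and an $n^2\times z$ matrix, with non-negative integer entries bounded by $n^{\cO(1)}$, can be multiplied in time
$\cO\big(\lceil(\log^2n)/b\rceil\,(r+n^{120})(z+n^{120})\big)$.
\end{lem}

\begin{proof}
\emph{The identity.} Take \emph{outer} variables $x_i,y_j$ for $i,j\leq3$, and \emph{inner} variables $p_{ij},q_{ij}$ for $i,j\leq2$. Let
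\[
(u_{ij})=\begin{pmatrix}p_{11}&p_{12}&0\\p_{21}&p_{22}&0\\-p_{11}-p_{21}&-p_{12}-p_{22}&0\end{pmatrix},\qquad
(v_{ij})=\begin{pmatrix}q_{11}&q_{12}&-q_{11}-q_{12}\\q_{21}&q_{22}&-q_{21}-q_{22}\\0&0&0\end{pmatrix}.
\]
For the ten letters of $\Gamma=\{0\}\cup\{1,2,3\}^2$, define the linear forms
\[
\varphi_{ij}=x_i+u_{ij},\qquad\psi_{ij}=y_j+v_{ij},\qquad\varphi_0=-\textstyle\sum_ix_i,\qquad\psi_0=\textstyle\sum_jy_j.
\]
The columns of $(u_{ij})$ and the rows of $(v_{ij})$ sum to zero. Hence
\begin{equation}\label{eq:sch}
\sum_{a\in\Gamma}\varphi_a\psi_a=\sum_{i,j\leq2}p_{ij}q_{ij}.
\end{equation}
Moreover, $x_iy_j$ is the only monomial of $\varphi_{ij}\psi_{ij}$ that has no inner variable.

\emph{One tile.} Let $m=\log n$ and $L=19m$, so that $4^m=n^2$. A \emph{tile} consists of a $3^{L-m}\times4^m$ matrix $X_J$ for each $m$-subset $J$ of $\{1,\ldots,L\}$, and one $4^m\times3^{L-m}$ matrix $Y$. We compute all the products $X_JY$.

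Define an array $\xi$ on the strings of length $L$ over the seven variables $x_i,p_{ij}$. If the inner letters of $\alpha$ occupy an $m$-subset $J$, then $\xi(\alpha)$ is the entry of $X_J$ whose row is the outer subword of $\alpha$ and whose column is its inner subword. Otherwise, $\xi(\alpha)=0$. Define $\zeta$ from $Y$ in the same way over the variables $y_j,q_{ij}$, with the inner subword as the row. For $t\in\Gamma^L$, put
\[
\hat\xi(t)=\sum_\alpha\xi(\alpha)\prod_{l=1}^L\varphi_{t_l}[\alpha_l],\qquad
\hat\zeta(t)=\sum_{\alpha'}\zeta(\alpha')\prod_{l=1}^L\psi_{t_l}[\alpha'_l],\qquad
g(t)=\hat\xi(t)\hat\zeta(t),
\]
where brackets denote coefficients. For $s\in(\Gamma\cup\{*\})^L$, let $g(s)$ be the sum of $g(t)$ over all ways of replacing the stars of $s$ by letters of $\Gamma$.

Suppose that $s$ contains no $0$, and that its stars occupy an $m$-subset $J$. By~\eqref{eq:sch}, a pair $(\alpha,\alpha')$ contributes to $g(s)$ only if it has matching inner letters at every position of $J$. Both strings have exactly $m$ inner letters, so all their other letters are outer. At a position where $s$ has the letter $(i,j)$, these must be $x_i$ and $y_j$. Therefore $g(s)$ is the entry of $X_JY$ whose row and column are spelled by the letters of $s$ outside $J$.

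Call $0$ and $*$ \emph{special}. We compute $g$ on all strings that have at most $m$ special letters and in which every $0$ precedes every star. A string without stars takes one multiplication. For any other string, expanding its first star writes $g$ as a sum of ten values at strings of the same kind with fewer stars. Put $N_d=\binom Ld9^{L-d}$. Among the strings with $d$ special letters, $(d+1)N_d$ are used, and $N_d$ of those have no star. For $d\leq m$,
\[
\frac{N_{d-1}}{N_d}=\frac{9d}{L-d+1}<\frac12.
\]
So, given $\hat\xi$ and $\hat\zeta$, a tile takes $\cO(N_m)$ multiplications and $\cO(mN_m)$ additions. It produces $N_m$ entries. All the integers involved have $\cO(\log n)$ bits.

\emph{Packing.} Choose $h=\Theta(\log n)$ such that all entries of the product are below $2^h$, and let $k=\min\{m,\lceil b/h\rceil\}$. The additions apply the same linear map in every tile. We therefore treat $k$ tiles together, applying this map to the integers $\sum_{j<k}2^{hj}g_j(t)$, where $g_j$ belongs to the $j$-th tile. These integers have $\cO(b)$ bits. The base-$2^h$ digits of the results are the desired entries. The time per entry is $\cO(1+m/k)=\cO(\lceil(\log^2n)/b\rceil)$.

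\emph{Tiling.} Cut the left matrix into bands of $\binom Lm3^{L-m}$ rows, and the right matrix into bands of $3^{L-m}$ columns. Pad with zeros so that all bands are full and the number of column bands is a multiple of $k$. This adds $\cO(n^{120})$ rows and columns. Each pair of bands is a tile. The array $\hat\xi$ or $\hat\zeta$ is computed once per band, by direct summation, in time $\cO(L\cdot70^L)=\cO(n^{120})$. The list of additions, with their addresses, is built once within the same bound. Adding up these costs proves the lemma.
\end{proof}

\paragraph{From sketches to unions} Computing a whole characteristic vector for each query would be too slow when the answer is small. We compute a short linear sketch instead.

\begin{proof}[Proof of Proposition~\ref{prop:unions}]
Let $\chi_e$ be the characteristic vector of $K(e)$. The vector $f_G=\sum_{e\in G}\chi_e$ has support $K(G)$. For a number $z$, let $V_z$ be the union of the sets $K(e)$ of size at most $z$. Then $|V_z|\leq n^2z$.

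For items 1 and 2, we use the \emph{levels} $z=B,2B,4B,\ldots,U$. At level $z$ we choose a matrix $\Phi_z$ with $z'\geq z$ rows and non-negative integer entries bounded by $n^{\cO(1)}$. We also give a \emph{decoder} that, from $G$ and $\Phi_zf_G$, either returns $K(G)$ or fails. The level is \emph{good} if the decoder succeeds for every $G$ with $|K(G)|\leq z$.

The vectors $\Phi_z\chi_e$ are precomputed. We go through the levels in increasing order. If $r_z$ queries are still unanswered at level $z$, their sketches $\Phi_zf_G$ form the product of an $r_z\times n^2$ matrix of zeros and ones with the matrix of precomputed vectors. By Lemma~\ref{lem:thin} and $z'\geq n^{120}$, this takes time
\[
\cO\big(\lceil(\log^2n)/b\rceil\,(r_z+n^{120})z'\big).
\]
Queries that fail at every level are answered by brute force. Suppose that all levels are good. Then no query fails at every level, and a query $G$ reaches only levels $z<2|K(G)|$. Hence $\sum_zr_zz\leq4Z$. The terms $n^{120}z'$ go into $T$. It remains to describe the sketches.

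\emph{Item 1.} Find by sieving a prime $p$ with $n^2U<p\leq2n^2U$, and tabulate the inverses modulo $p$. For $0\leq j\leq\log U$, cut the universe into $2^j$ equal intervals, numbered from $1$. Let $f^{(j)}(y)$ be the sum of $f_G$ over the $y$-th interval, and note that $0\leq f^{(j)}(y)<p$. The sketch provides the residues
\[
\sum_yf^{(j)}(y)\,y^i\bmod p\qquad(0\leq i<2z,\ \ 0\leq j\leq\log U).
\]
The entries of $\Phi_z$ are the powers $y^i\bmod p$, and $z'=\cO(z\log n)$.

We decode by increasing $j$, starting from the whole universe. Suppose we know $k\leq2z$ candidate intervals at depth $j$ that include all those with $f^{(j)}(y)\neq0$. The first $k$ residues form a transposed Vandermonde system for their values. Such a system, with $k$ distinct non-zero nodes, can be solved deterministically with $\cO(k\log^3(2k))$ field operations~\cite{KL88,CK91}. We discard the intervals of value zero, and fail if more than $z$ remain. Otherwise, the halves of the remaining intervals are the next candidates. At the last depth, the remaining intervals are the elements of $K(G)$. Every level is good, and decoding takes time $\cO(z\log^4n)$. The overhead is therefore $\log^4n$.

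\emph{Item 2.} We use an invertible Bloom lookup table~\cite{GM11}. Draw two independent, fully random functions from the universe to $M=8z$ buckets, and store them as tables. For each bucket of each function, the sketch holds the sums $s_i=\sum_xf_G(x)x^i$ over the bucket, for $i=0,1,2$. In addition, we partition $V_z$ into $z$ groups of at most $n^2$ elements, and the sketch holds the sum of $f_G$ over each group. Thus $z'=49z$.

The decoder fails at once if some $e\in G$ has $|K(e)|>z$. Otherwise, $K(G)\subseteq V_z$. By the equality case of the Cauchy--Schwarz inequality, a bucket contains exactly one element of the support if, and only if, $s_0>0$ and $s_0s_2=s_1^2$. That element is $s_1/s_0$ and its value is $s_0$. While such a bucket exists, we \emph{peel} its element, that is, we record it and subtract its contribution from the sketch. Each peeling empties a bucket for good, so with a work list this takes time $\cO(z)$.

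Put $z_0=z/n^4$. If more than $z_0$ groups still have a non-zero sum, the decoder fails. Otherwise, it tests each element of these groups for membership in $K(G)$, in total time $\cO(z_0n^2n^2)=\cO(z)$. It returns the members found, together with the peeled elements outside these groups. This is exactly $K(G)$.

Now fix $G$ with $|K(G)|\leq z$. If the decoder fails, peeling has left a set of $k>z_0$ elements, which occupies at most $j=\lfloor k/2\rfloor$ buckets under each function. For a fixed set and one function, this has probability at most
\[
\binom Mj\Big(\frac jM\Big)^k\leq\mathrm{e}^j\Big(\frac jM\Big)^{k-j}\leq\Big(\frac{\mathrm{e}k}{2M}\Big)^{k/2}.
\]
The probability that such a $k$-subset of $K(G)$ exists is thus at most
\[
\Big(\frac{\mathrm{e}z}{k}\Big)^k\Big(\frac{\mathrm{e}k}{2M}\Big)^k=\Big(\frac{\mathrm{e}^2}{16}\Big)^k\leq2^{-k}.
\]
Summing over $k>z_0$ gives at most $2^{-z_0}$, where $z_0\geq n^{116}$. There are at most $2^{n^2}$ queries. Summing over them and over the levels, some level is not good with probability at most $2^{n^2+1-n^{116}}\leq2^{-n^5}$.

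\emph{Item 3.} For each size $z$ that occurs in the family, store the sets of size at most $z$ as bit vectors over $V_z$, in chunks of $n^4$ bits. Given $G$, let $z=\max_{e\in G}|K(e)|$, so that $B\leq z\leq|K(G)|$. The bitwise OR of at most $n^2$ such vectors takes time $\cO(n^2\lceil z/n^2\rceil)=\cO(z)$. The table then lists its set bits in constant time each.
\end{proof}

\section{Evaluation of arbitrary annotated automata}\label{sec:eval}

In this section, we reduce \textsc{SLPEnum} to union queries. We keep the parameters $\beta\geq4$, $B$ and $U$ of Section~\ref{sec:unions}. In linear time, we bring $S$ to a form in which every symbol is reachable and every rule is $X\to YZ$, with $Y,Z$ terminal or not. The start symbol may be a terminal. Let $\sigma=\cO(|S|)$ be the number of symbols; we may take $\sigma\leq2|S|$.

\paragraph{Light and heavy annotations} For a terminal $a$, let $\Ann(a)$ contain the empty annotation $\eps$ and each $(o,1)$ such that $(a,o)$ labels a transition. For a rule $X\to YZ$, let $\Ann(X)=\Ann(Y)\times\Ann(Z)$. Here we identify $(v_1,v_2)$ with $v_1$ followed by $v_2$ shifted by $|\doc(Y)|$, and different pairs give different annotations.

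For $v\in\Ann(X)$, let $\mu_X(v)$ be the set of pairs $(p,q)$ such that some run over $\doc(X)$ from $p$ to $q$ has annotation $v$. Then $\mu_X(v_1,v_2)=\mu_Y(v_1)\mu_Z(v_2)$. The outputs are the $w\in\Ann(S_0)$ whose matrix meets $G_0=I\times F$. For $V\subseteq\Ann(X)$ and $e\in Q\times Q$, we write $V(e)=\{v\in V\mid e\in\mu_X(v)\}$.

We compute, bottom-up, explicit sets $L_X\subseteq C_X\subseteq\Ann(X)$. Put $C_a=\Ann(a)$ for a terminal, and $C_X=L_Y\times L_Z$ for a rule $X\to YZ$. Starting from the empty set, we build $L_X$ in two steps.
\begin{enumerate}
\item[(i)] For each $e$, add the $B$ longest elements of $C_X(e)$, breaking ties arbitrarily. If there are fewer than $B$, add them all.
\item[(ii)] While some set $C_X(e)\setminus L_X$ is non-empty and has fewer than $B$ elements, add all its elements.
\end{enumerate}
The elements of $L_X$ are \emph{light}, and all other elements of $\Ann(X)$ are \emph{heavy}. We put $K_X=C_X\setminus L_X$.

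\begin{lem}\label{lem:light}
The following hold for every symbol $X$ and every $e\in Q\times Q$.
\begin{enumerate}
\item $|L_X|\leq2n^2B$ and $|C_X|\leq U$.
\item $K_X(e)$ is empty or has at least $B$ elements.
\item If $v$ is heavy and $e\in\mu_X(v)$, then $L_X(e)$ has at least $B$ elements of length at least $|v|$.
\end{enumerate}
\end{lem}

\begin{proof}
Step (ii) uses each $e$ at most once, which bounds $|L_X|$. The bound on $|C_X|$ follows, since $|C_a|\leq n$ for a terminal. Item 2 is the stopping condition of step (ii).

We prove item 3 by induction. If $v\in C_X$, it follows from step (i). Otherwise, $X\to YZ$ and $v=(v_1,v_2)$, where at least one of $v_1,v_2$ is heavy. Write $e=(p,q)$, and choose $r$ with $(p,r)\in\mu_Y(v_1)$ and $(r,q)\in\mu_Z(v_2)$. Let $V_1=\{v_1\}$ if $v_1$ is light. If it is heavy, let $V_1$ consist of $B$ elements of $L_Y((p,r))$ of length at least $|v_1|$. Define $V_2$ likewise. Then $V_1\times V_2\subseteq C_X(e)$ has at least $B$ elements, all of length at least $|v|$. The $B$ longest elements of $C_X(e)$ are therefore at least this long, and step (i) made them light.
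\end{proof}

The elements of $C_X$ can be exponentially long, so we do not write them out. For each one we store its matrix, its length and, if it is non-empty, a \emph{handle}. A handle is a shift together with a pointer, either to a symbol of $\Omega$ or to a pair of handles. If $v_1$ and $v_2$ are both non-empty, the handle of $(v_1,v_2)$ points to a new pair. If one of them is empty, we copy the handle of the other and adjust its shift. Any $v\in C_X$ can then be printed, with any shift, in time $\cO(|v|+1)$. All of this takes time $n^{\cO(1)}$ per symbol.

By Lemma~\ref{lem:light}, after numbering the elements of $K_X$, the sets $K_X(e)$ form a family in the sense of Section~\ref{sec:unions}.

\paragraph{Patterns and blocks} For a terminal $a$, the heavy annotations are the elements of $K_a$. For a rule $X\to YZ$, we have the disjoint union
\begin{equation}\label{eq:split}
\Ann(X)\setminus L_X\ =\ K_X\ \uplus\ \big((\Ann(Y)\setminus L_Y)\times\Ann(Z)\big)\ \uplus\ \big(L_Y\times(\Ann(Z)\setminus L_Z)\big).
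\end{equation}
Accordingly, a \emph{pattern} of $X$ is one of the following, where the last two cases require a rule $X\to YZ$:
\begin{itemize}
\item the \emph{hole} $\square_X$;
\item a pair $(h,v)$, where $h$ is a pattern of $Y$ and $v\in\Ann(Z)$;
\item a pair $(v,h)$, where $v\in L_Y$ and $h$ is a pattern of $Z$.
\end{itemize}
A pattern $h$ contains exactly one hole, say $\square_{X'}$. Filling it with $v\in K_{X'}$ gives an annotation $h[v]$. By induction on~\eqref{eq:split}, every heavy annotation of $X$ equals $h[v]$ for exactly one pair $(h,v)$, and every $h[v]$ is heavy.

Let $h$ be a pattern of $S_0$. There are annotations $u,u'$, a shift $s$ and matrices $P,P'$, depending only on $h$, with the following property. The annotation $h[v]$ consists of $u$, then $v$ shifted by $s$, then $u'$, and its matrix is $P\mu_{X'}(v)P'$. Put $G_h=P^\top G_0P'^\top$. Then $h[v]$ is an output if, and only if,
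\[
v\in\bigcup_{e\in G_h}K_{X'}(e).
\]
These outputs form the \emph{block} of $h$. We call $h$ \emph{productive} if its block is non-empty, in which case the block has at least $B$ elements by Lemma~\ref{lem:light}. The \emph{weight} of $h$ is $\lambda(h)=|u|+|u'|+1$.

\begin{lem}\label{lem:patterns}
After preprocessing in time $|S|\times n^{\cO(1)}$, one can enumerate the productive patterns $h$ of $S_0$ without repetitions, each given by $(u,u',X',s,G_h)$. The first pattern $h$ takes time $\cO(n^4\lambda(h))$, as does detecting that $h$ is the last. Moving from $h$ to the next pattern $h'$ takes time $\cO(n^4(\lambda(h)+\lambda(h')))$.
\end{lem}

\begin{proof}
We build a matrix circuit with nodes $\all_X$, $\light_X$ and $\pat_X$ for each symbol $X$. Their derivations will correspond, respectively, to the non-empty elements of $\Ann(X)$, the non-empty elements of $L_X$, and the patterns of $X$. A union with many edges stands for a chain of binary unions. An edge has label $(\Id,0,\Id)$ unless we say otherwise.

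The node $\light_X$ is a union of one bottom node for each non-empty $v\in L_X$, with matrix $\mu_X(v)$ and a pointer to the handle of $v$. For a terminal $a$, the node $\all_a$ is built in the same way from $\Ann(a)$. The hole $\square_X$ is a bottom node with matrix $\bigcup_{v\in K_X}\mu_X(v)$, and $\pat_a=\square_a$.

For a rule $X\to YZ$, put $k=|\doc(Y)|$. Write $t_1\odot t_2$ for a product node with left child $t_1$, whose right child is a union node with a single edge to $t_2$ labeled $(\Id,k,\Id)$. Let $\overleftarrow{t}$ denote an edge to $t$ labeled $(\Id,0,\mu_Z(\eps))$, and $\overrightarrow{t}$ an edge to $t$ labeled $(\mu_Y(\eps),k,\Id)$. We define
\begin{align*}
\all_X&=\overleftarrow{\all_Y}\ \cup\ \overrightarrow{\all_Z}\ \cup\ (\all_Y\odot\all_Z),\\
\pat_X&=\square_X\ \cup\ \overleftarrow{\pat_Y}\ \cup\ (\pat_Y\odot\all_Z)\ \cup\ \overrightarrow{\pat_Z}\ \cup\ (\light_Y\odot\pat_Z),
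\end{align*}
where the edge $\overrightarrow{\pat_Z}$ is present only if $\eps\in L_Y$. These are the definitions of $\Ann(X)$ and of patterns, with each annotation split into the cases empty and non-empty. By induction, the claimed correspondences are bijections. The derivation of an annotation has the matrix of that annotation, and the derivation of a pattern $h$ has matrix $\bigcup_v\mu_X(h[v])$.

The circuit has $\cO(\sigma n^2B)$ nodes. A pattern of $S_0$ is productive exactly when the matrix of its derivation meets $G_0$, so we apply Proposition~\ref{prop:circuit} to $(\pat_{S_0},G_0)$. Every leaf other than the hole contributes at least one pair to $u$ or $u'$. Thus the derivation of $h$ has at most $\lambda(h)$ leaves. One traversal of it, adding up shifts and expanding handles, gives $u$, $u'$, $X'$ and $s$. Multiplying the matrices on each side of the hole gives $P$ and $P'$, and hence $G_h$. This takes time $\cO(n^3\lambda(h))$.
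\end{proof}

\paragraph{The algorithm} Suppose that each family $(K_X(e))_e$ has a union structure with overhead $\kappa$ and additive term $T$, where $\kappa,T\leq n^{\cO(1)}$ are positive integers. Define the \emph{cost} of an output $w$ as $\gamma(w)=|w|+\kappa$.

The light outputs can be read from $L_{S_0}$. If no pattern is productive, we simply print them. Otherwise, Lemma~\ref{lem:light}(3) shows that there are at least $B$ light outputs. Let $\ell$ be the $B$-th largest of their lengths. By the same item, every heavy output has length at most $\ell$. Consequently:
\begin{equation}\label{eq:reserve}
\begin{array}{l}
\text{every productive pattern has weight at most $\ell+1$, and}\\
\text{the light outputs have total cost at least $B(\ell+1)\geq n^4(\ell+1)$.}
\end{array}
\end{equation}
We put
\[
W=\ell+1+\sigma T,\qquad T'=\kappa TU,\qquad\Lambda=n^4W+T'.
\]

The heavy outputs are computed by a process called the \emph{producer}, which works in \emph{rounds}. In each round, it draws patterns from Lemma~\ref{lem:patterns} until their total weight is at least $W$ or none is left. It groups them by the symbol of their hole. It cuts each group into \emph{batches} of $T$ patterns, the last of which may be smaller. For each batch, it submits the queries $G_h$ to the union structure of that symbol, and appends the resulting outputs to a queue. An output $h[v]$ is queued as a pointer to $h$ and a pointer to $v$. So it is queued in constant time, and can be printed in time $\cO(|h[v]|+1)$. We maintain the total cost of the queue.

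Algorithm~\ref{alg:main} interleaves the producer with the printing. The constant $c$ is fixed in the proof below, and running the producer has no effect once it has halted.

\begin{algorithm}[t]
\caption{Enumeration of $\sem{\cA}(\doc(S))$ when some pattern is productive.}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Preprocess}{}
\State build the sets $L_X$ and $K_X$, the matrix circuit and the union structures
\State put the light outputs in the queue
\State run the producer for $c\,(n^4\sigma T+T')$ steps
\EndProcedure
\Procedure{Enumerate}{}
\Loop
\State run the producer until the queue is non-empty or the producer halts\label{line:wait}
\State \textbf{if} the queue is empty \textbf{then} stop
\State remove the first output $w$ from the queue
\If{the total cost of the queue is less than $\Lambda$}\label{line:test}
\State run the producer for $c\,\gamma(w)$ steps
\EndIf
\State print $w$
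\EndLoop
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:reduction}
Given union structures with overhead $\kappa$, Algorithm~\ref{alg:main} enumerates $\sem{\cA}(\doc(S))$ without repetitions, with preprocessing time $|S|\times n^{\cO(1)}$ and delay $\cO(|w|+\kappa)$. Its space is polynomial in $n$, $|S|$ and the length of a longest output.
\end{thm}

\begin{proof}
\emph{Correctness and duplicate-freeness.} The light outputs and the blocks of the productive patterns partition the set of outputs. Each productive pattern is drawn once, and each element of its block is returned once by the union structure. Line~\ref{line:wait} ensures that the algorithm stops only when everything has been printed. This argument does not use the running time of the union structures.

\emph{Speed of the producer.} By~\eqref{eq:reserve}, the patterns of a round have total weight less than $2W$, and the pattern drawn just before them has weight at most $W$. Drawing and grouping them therefore takes time $\cO(n^4W)$. A round has at most $\sigma+2W/T$ batches, whose additive terms sum to $\cO(\sigma T+W)=\cO(W)$. Hence a round that queues $Z$ outputs takes time $\cO(n^4W+\kappa Z)$. A single batch has at most $TU$ outputs and takes time $\cO(T')$.

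A productive pattern $h$ has at least $B$ outputs, each of cost at least $\lambda(h)$. So the outputs of any round but the last have total cost at least $BW\geq n^4W$. Their total cost is also at least $\kappa Z$. The time of such a round is thus linear in the cost that it queues.

Now consider any $t$ consecutive steps of the producer, during which it queues outputs of total cost $E$. The rounds strictly between the first and the last round that meet these steps take time $\cO(E)$. Those two rounds spend time $\cO(n^4W)$ outside their batches. Their batches that lie entirely within the $t$ steps take time $\cO(E+W)$. At most two further batches are cut by the ends of the interval, and they take time $\cO(T')$. We can therefore fix an integer constant $c$ such that, for every such interval,
\begin{equation}\label{eq:speed}
t<c\,(E+\Lambda).
\end{equation}

\emph{Delay.} It suffices to show that the producer never makes a step in line~\ref{line:wait}. Suppose otherwise, and consider the first time this line is reached with an empty queue and a producer that has not halted.

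Assume first that the test in line~\ref{line:test} has failed at some point, and consider its last failure. At that moment the queue had cost at least $\Lambda$. Let $E$ be the cost queued since then. All these outputs have been removed, and each removal ran the producer. So the producer has made at least $c(\Lambda+E)$ steps since that moment, contradicting~\eqref{eq:speed}.

Assume now that the test has never failed, and let $E$ be the total cost queued by the producer. Every output removed so far, light or heavy, ran the producer. By~\eqref{eq:reserve}, and counting the preprocessing, its number of steps is at least
\[
c\,(n^4\sigma T+T')+c\,n^4(\ell+1)+cE=c\,(\Lambda+E).
\]
This again contradicts~\eqref{eq:speed}. Each iteration therefore takes time $\cO(\gamma(w))$.

\emph{Preprocessing and space.} Every step of \textsc{Preprocess} takes time $|S|\times n^{\cO(1)}$, because the light outputs are queued as handles. Let $\ell_{\max}$ be the length of a longest output. During the enumeration, the producer is resumed only when the queue has fewer than $\Lambda$ entries, and it then adds at most $c(\ell_{\max}+\kappa)$ entries. We keep a reference count for each pattern, and recycle its memory when its last output is printed. This costs no more than printing that output. The current round and the iterators of Proposition~\ref{prop:circuit} also use space polynomial in $n$, $|S|$ and $\ell_{\max}$. Since $\ell_{\max}\leq|\doc(S)|$, all addresses and counters have $\cO(b)$ bits.
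\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\beta=120$, and recall that $|\cA|\leq n<2|\cA|$. Item 1 follows from Theorem~\ref{thm:reduction} and Proposition~\ref{prop:unions}(1).

For item 2, suppose first that $|S|\geq2^{n^4}$. Then $b\geq n^4$, and the table of Proposition~\ref{prop:unions}(3) can be built in time $\cO(|S|)$. This gives overhead $1$ without any randomness. Otherwise, we use Proposition~\ref{prop:unions}(2) for each symbol. The probability that some structure misses its bound is at most $\sigma2^{-n^5}\leq2^{n^4+1-n^5}\leq2^{-n}$. The enumeration is correct in any case, by the first part of the proof of Theorem~\ref{thm:reduction}.
\end{proof}

\section{Applications in regular spanners and DNF formulas}\label{sec:apps}

In this section, we apply Theorem~\ref{thm:main} to three problems in which nondeterminism arises naturally. Randomized bounds are meant as in Theorem~\ref{thm:main}(2).

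\paragraph{Extended variable-set automata} An \emph{extended variable-set automaton} (eVA)~\cite{FRUVV20} with variables $\mathcal{X}$ has letter transitions and marker transitions. A marker transition carries a non-empty set of markers, each of which opens or closes a variable. A run takes at most one marker transition before each letter and at the end of the document. The eVA is \emph{sequential} if every accepting run opens and closes its variables correctly. Such a run defines a mapping from variables to spans of the document.

\begin{cor}\label{cor:eva}
Given any sequential eVA $\cA$ and an SLP $S$, the mappings of $\cA$ over $\doc(S)$ can be enumerated after preprocessing in time $|S|\times|\cA|^{\cO(1)}$. The delay is $\cO(|\mathcal{X}|+\log^4|\cA|)$ deterministically, and $\cO(|\mathcal{X}|+\lceil(\log^2|\cA|)/b\rceil)$ with randomized preprocessing.
\end{cor}

\begin{proof}
We use the translation from~\cite[Section~6]{MR25}. Append a fresh letter $\#$ to the document, and add transitions on $\#$ from the final states to a new state, which becomes the only final one. Keep the letter transitions. For each marker transition $(p,o,p')$ followed by a letter transition $(p',a,q)$, add $(p,(a,o),q)$. Then delete the marker transitions. The result is an AnnA of size $\cO(|\cA|^2)$. Its outputs are the lists of non-empty marker sets, with their positions, of the accepting runs of the eVA. By sequentiality, such a list and its mapping determine each other, and the list has at most $2|\mathcal{X}|$ markers. Theorem~\ref{thm:main} now applies.
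\end{proof}

\paragraph{Words of an NFA} For the words of a given length accepted by an automaton, Arenas, Croquevielle, Jayaram and Riveros~\cite{ACJR21} give delay linear in the length in the unambiguous case, and polynomial delay in general. We obtain linear delay in general.

\begin{cor}\label{cor:nfa}
Fix an alphabet. Given an NFA $\mathcal{N}$ and $k\geq1$, the words of length $k$ accepted by $\mathcal{N}$ can be enumerated with preprocessing time and space polynomial in $|\mathcal{N}|$ and $k$. The delay is $\cO(k^4)$ deterministically, and $\cO(k)$ with randomized preprocessing.
\end{cor}

\begin{proof}
If $k\leq\log|\mathcal{N}|$, there are polynomially many words of length $k$, and we test them all during the preprocessing. Otherwise, replace each transition $(p,o,q)$ by $(p,(a,o),q)$ for a single letter $a$, and evaluate the resulting AnnA over $a^k$. Its outputs spell the accepted words. Since $\log|\mathcal{N}|<k$, Theorem~\ref{thm:main} gives both bounds.
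\end{proof}

\paragraph{Models of a DNF formula} A problem has \emph{strong polynomial delay} if, after polynomial preprocessing, its solutions can be enumerated with delay polynomial in the size of a solution. The DNF Enumeration Conjecture~\cite{CS21} states that enumerating the models of a DNF formula does not have this property.

\begin{cor}\label{cor:dnf}
The models of a DNF formula with $k$ variables can be enumerated with polynomial preprocessing time and polynomial space. The delay is $\cO(k^4)$ deterministically, and $\cO(k)$ with randomized preprocessing. In particular, the DNF Enumeration Conjecture is false.
\end{cor}

\begin{proof}
The models of a satisfiable term are accepted by an automaton over $\{0,1\}$ with $k+1$ states in a row. Apply Corollary~\ref{cor:nfa} to the disjoint union of these automata. After deleting repeated terms there are at most $3^k$ of them, so words of $\cO(k)$ bits suffice. The deterministic delay thus remains polynomial in $k$ when arithmetic is charged by bit length, as it is in~\cite{CS21}.
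\end{proof}

\section{Output-linear delay and thin Boolean products}\label{sec:gap}

Theorem~\ref{thm:main} leaves an additive term $\log|\cA|$ in the delay when words have only $\cO(\log|\cA|)$ bits. In this section, we show that removing it is a question about matrix multiplication alone. Both statements below concern deterministic algorithms that work for every word size that is at least logarithmic in the size of the uncompressed input.

\begin{thm}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] \textsc{SLPEnum} can be solved for all AnnAs with preprocessing time $|S|\times|\cA|^{\cO(1)}$ and output-linear delay.
\item[(b)] There is an integer $c\geq1$ such that, given Boolean matrices of dimensions $r\times k$ and $k\times r$, one can list the $Z$ non-zero entries of their Boolean product in time $\cO(Z+rk^c)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a), and take the instance of Example~\ref{exa:bmm} with a one-rule SLP. The SLP has size $\cO(rk)$, the automaton has size $\cO(k)$, and there are $Z$ outputs of length two. Each output gives a row and a column in constant time. This proves (b).

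Assume (b), and take $\beta=\max\{4,2c\}$. To answer a list of union queries, cut it into chunks of $U$ queries, padding the last chunk with zero rows. The answers for a chunk are the non-zero entries of a Boolean product of dimensions $U\times n^2$ and $n^2\times U$. They are listed in time $\cO(Z+Un^{2c})$. A full chunk has $Z\geq UB\geq Un^{2c}$, and the last chunk adds only $n^{\cO(1)}$. This is a union structure with overhead $1$, so Theorem~\ref{thm:reduction} gives (a).
\end{proof}

Example~\ref{exa:bmm} also explains why our algorithm uses fast matrix multiplication. Suppose that some algorithm has preprocessing time $|S|\times|\cA|^{\cO(1)}$ and delay $\cO((|w|+1)|\cA|^{1-\delta})$, for some $0<\delta\leq1$. It then computes the product of the example in time $\cO(rk^c+r^2k^{1-\delta})$ for some $c$. Take $r=k^c$, and cut a product of two $r\times r$ matrices into $r/k$ thin products. This multiplies Boolean matrices in time $\cO(r^{3-\delta/c})$.

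\section{Future work}\label{sec:future}

The main open problem is to decide the two equivalent statements of Theorem~\ref{thm:equiv}. In our randomized algorithm, the only source of non-constant overhead is the $\cO(\log n)$ additions per entry in Lemma~\ref{lem:thin}. A linear-time algorithm for thin integer products would therefore give output-linear delay for every word size, with randomized preprocessing.

A second question is whether the hash functions of Proposition~\ref{prop:unions}(2) can be found deterministically, which would close the gap between the two items of Theorem~\ref{thm:main}. It would also be useful to know how small the exponent of $|\cA|$ in the preprocessing can be.

Lastly, one could try to support the document editing operations treated in~\cite{MR25}. Our tables are built bottom-up and extend to new non-terminals. However, the producer needs a head start proportional to $|S|$, which would have to be avoided after each edit.

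\end{document}
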